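\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bA}{\bm{A}}
\newcommand{\bB}{\bm{B}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bomega}{\bm{\omega}}
\newcommand{\bzeta}{\bm{\zeta}}
\newcommand{\Risk}{\mathcal{R}}
\newcommand{\mmse}{\mathrm{mmse}}

\begin{document}
\title{Sharp measurement bounds for compressive estimation of sinusoidal mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A mixture of $K$ sinusoids of length $N$ can be estimated from $M\ll N$ noisy projections if the projections preserve the distances between mixtures up to a factor $1\pm\epsilon$. Ramasamy, Venkateswaran and Madhow established such isometries for well-conditioned mixtures. Later results on sketching give them for all mixtures with $M=O(\epsilon^{-2}K\log N)$. In this paper, we find the number of measurements that is actually required, with no assumption on frequency separation. There are three results. (a) For Gaussian projections, the isometry has a sharp threshold at $M=2K\log(N/K)/(2\epsilon+\epsilon^2-2\log(1+\epsilon))$ as $N/K\to\infty$, uniformly in $K$ and $\epsilon$. Sufficiency holds for arbitrary windows, damped sinusoids and multidimensional arrays. (b) The minimum of $M$ over all matrices is of order $\min\{N,\epsilon^{-2}K\log(N/K)\}$ for $e^{-K}\le\epsilon\le1/2$. The lower bound applies to the ordinary restricted isometry property as well. (c) With $M\gg K\log(N/K)$ random projections of unit norm in noise of variance $\sigma^2$, the minimax squared error for the signal is $(1+o(1))(N/M)\sigma^2K\log(N/K)$, and no projections of the same energy do asymptotically better.
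\end{abstract}

\section{Introduction}

Compressed sensing is best understood for signals that are sparse in a fixed basis. In spectral estimation and array processing, however, the signal is a sum of a few sinusoids whose frequencies vary continuously. For such problems, Ramasamy, Venkateswaran and Madhow \cite{RVM} showed that $M$ compressive measurements in additive white Gaussian noise (AWGN) change the Cram\'er-Rao bound (CRB) and the Ziv-Zakai bound (ZZB) only by scaling the SNR by about $M/N$, provided that the measurement matrix is a near-isometry on the signal set.

Their main quantitative result is that $M=O(\epsilon^{-2}K\log(NK\epsilon^{-1}\delta^{-1}))$ random measurements give an $\epsilon$-isometry for mixtures of $K$ sinusoids of length $N$. Here $\delta$ is the smallest singular value of a matrix of sinusoids, and it tends to zero as two frequencies merge. They removed $\delta$ for $K=1$, and asked about $K>1$ and about multidimensional sinusoids. General covering bounds \cite{ZK} have since made $O(\epsilon^{-2}K\log N)$ available without $\delta$. This still leaves open whether a continuum of frequencies costs more than a grid, whether a designed matrix can beat a random one, and whether the factor $M/N$ is exact for the error that estimators attain. We address all three questions.

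\noindent\textbf{Contributions:} The positive results below hold for arbitrary frequencies, while the converses already hold on the DFT grid.\\
{\it Sharp number of random measurements:} As $N/K\to\infty$, a Gaussian matrix becomes a pairwise $\epsilon$-isometry at
\begin{equation}\label{eq:threshold}
M^\star=\frac{2K\log(N/K)}{2\epsilon+\epsilon^2-2\log(1+\epsilon)}
\end{equation}
measurements (Theorems \ref{thm:iso} and \ref{thm:gauss}). For small $\epsilon$ this is asymptotic to $\epsilon^{-2}K\log(N/K)$, with constant one, and the same number suffices for the four-phase matrices of \cite{RVM}. Thus, to first order, leaving the grid is free. The sufficient condition is non-asymptotic and allows any window, any damping and any array dimension.\\
{\it A converse for every matrix:} For $e^{-K}\le\epsilon\le1/2$, every matrix with this isometry has $\Omega(\min\{N,\epsilon^{-2}K\log(N/K)\})$ rows (Theorem \ref{thm:all}). In this range, the order of $M$ is therefore settled jointly in $N$, $K$ and $\epsilon$.\\
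{\it Exact SNR penalty:} The minimax error in estimating the mixture is $(1+o(1))(N/M)\sigma^2K\log(N/K)$ (Theorems \ref{thm:riskup} and \ref{thm:risklow}). The case $M=N$ gives the asymptotic minimax risk of line spectral denoising without separation, including its constant.

\section{Related work}

The usual route to the restricted isometry property (RIP) is a union bound over a net \cite{BDDW}, and chaining improves the dependence on $\epsilon$ \cite{KM}. The extension to manifolds in \cite{BW} needs curvature bounds, which fail for mixtures as frequencies collide. For Gaussian measurements of sinusoidal mixtures, convex programs achieve exact recovery with $O(K\log N)$ measurements under a separation condition \cite{HS}, and with $O(K\log^2N)$ without one \cite{CQXY}. Wu, Cai, Xu and Yang \cite{WCXY} recently proved a lifted isometry with $O(\epsilon^{-2}K\log^2N)$ measurements. Their property concerns a larger set than ours and supports a fast algorithm.

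The strongest earlier bound for our problem that we know of follows from Zhang and Kileel \cite{ZK}; see also \cite{ZK2,BP}. Their covering numbers for images of polynomial maps give $M=O(\epsilon^{-2}K\log N)$ for all mixtures. We therefore do not claim the removal of $\delta$ itself as new. What we add is the correct logarithm, the exact constant and the converses. The difference in order is largest when $K$ is proportional to $N$, where a bound of $K\log N$ permits no compression. We exploit the complex structure of the signal set, counting separated points with Lelong's volume inequality as Gromov did in complex dynamics \cite{Gromov}.

For sparse vectors, upper bounds on the RIP constants of Gaussian matrices are given in \cite{BT}. Exact asymptotics for real matrices are obtained in \cite{CJL} when the sparsity is small relative to both dimensions; see also \cite{DJPY}. Theorem \ref{thm:gauss} needs only $N/K\to\infty$. Its proof selects columns greedily, in the spirit of the submatrix search of \cite{GL}.

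For arbitrary matrices, the standard RIP lower bounds are $\Omega(K\log(N/K))$ and $\Omega(\min\{N,\epsilon^{-2}K\})$ \cite{FR}. We know of no earlier bound containing the product $\epsilon^{-2}K\log(N/K)$. Alon's bound for nearly orthogonal vectors \cite{Alon} is essentially the case $K=1$ of Theorem \ref{thm:all}, and \cite{LN} gives the optimal bound for worst-case finite point sets. Our proof combines Welch's inequalities \cite{Welch} with the counting argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}. The result is analogous to the discrepancy bounds of Erd\H{o}s and Spencer for small subgraphs \cite{ES}.

For denoising from all $N$ samples, squared error $O(\sigma^2K\log N)$ is achieved in \cite{TBR} for separated frequencies. Without separation, the question goes back to Nemirovski. Ostrovskii \cite{Ost} achieves $O(\sigma^2(K\log(eN)+\log\rho^{-1})\log^2(eK)\log(eN/K))$ with probability $1-\rho$. We remove the extra logarithms and find the constant, but his estimator is computationally efficient and we make no such claim for ours. Our lower bound on the risk adapts the independent-blocks prior of sparse estimation \cite{Johnstone}. Its order for general matrices is due to Cand\`es and Davenport \cite{CD}.

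\noindent\textbf{Outline:} Section \ref{sec:model} sets up the model. Section \ref{sec:geom} bounds the packing numbers of the set of mixtures. Section \ref{sec:risk} derives the minimax error under an isometry, and Section \ref{sec:iso} determines how many measurements the isometry takes. The proofs for Section \ref{sec:iso} are in the appendices.

\section{Compressive measurements}\label{sec:model}

Samples are indexed by $\bn\in\prod_{i=1}^D\{0,\dots,N_i-1\}$, and $N=N_1\cdots N_D$. Given a nonzero window $\{h_{\bn}\}$ and $\bomega\in\C^D$, let $\bx(\bomega)\in\C^N$ have entries $h_{\bn}e^{j\bomega\cdot\bn}$. The imaginary part of $\bomega$ represents damping. Define
\[
V_r=\text{closure of }\Big\{\sum_{l=1}^r g_l\,\bx(\bomega_l):\ g_l\in\C,\ \bomega_l\in\C^D\Big\}.
\]
The closure includes the polynomially modulated sinusoids that arise when frequencies merge. In particular, for $D=1$ and a constant window, $V_K$ contains the solutions of the order-$K$ recurrences studied in \cite{Ost}. The model of \cite{RVM} is the case $D=1$ with real frequencies.

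We call the window {\it flat} if $|h_{\bn}|=N^{-1/2}$ for all $\bn$. The sinusoids on the DFT grid then form an orthonormal basis $\bff_1,\dots,\bff_N$, and we write $\Sigma_r\subset V_r$ for the combinations of at most $r$ of them. Positive results for $V_K$ and converses for $\Sigma_K$ both apply to every model between the two. Throughout, $2K\le N$ and logarithms are natural.

For a signal $\bs\in V_K$ and a matrix $\bA\in\C^{M\times N}$, we observe
\[
\by=\bA\bs+\bz,\qquad \bz\sim\mathcal{CN}(\mathbf 0,\sigma^2\mathbb I_M).
\]
We say that $\bA$ is {\it Gaussian} if its entries are i.i.d.\ $\mathcal{CN}(0,1/N)$, and {\it four-phase} if they are i.i.d.\ uniform on $\{\pm1,\pm j\}/\sqrt N$. We write $\bB=\sqrt{N/M}\,\bA$.

\noindent\textbf{Pairwise $\epsilon$-isometry property \cite{RVM}:} For $0<\epsilon<1$, the matrix $\bA$ has this property on a set $\mathcal S$ if
\begin{equation}\label{eq:pip}
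(1-\epsilon)\|\bv\|\le\|\bB\bv\|\le(1+\epsilon)\|\bv\|\qquad\forall\,\bv\in\mathcal S-\mathcal S.
\end{equation}
Note that $V_K-V_K\subset V_{2K}$ and $\Sigma_K-\Sigma_K=\Sigma_{2K}$. On $\Sigma_K$, therefore, (\ref{eq:pip}) is the RIP of order $2K$. Tangent vectors are limits of scaled differences, so (\ref{eq:pip}) on $V_K$ also gives the tangent plane isometry of \cite{RVM} at every parameter value.

\section{Geometry of sinusoidal mixtures}\label{sec:geom}

A grid of frequencies gives a poor net for $V_r$, because a unit-norm mixture can have arbitrarily large gains. This is the source of $\delta$ in \cite{RVM}. We instead treat $V_r$ as an algebraic variety and measure its volume.

\subsection{Degree and volume}
Let $X\subset\C^m$ be an irreducible variety of complex dimension $d$. Its degree is the number of points in which it meets a generic affine subspace of codimension $d$. We use three classical facts.

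\noindent(F1) \cite{Heintz} An affine subspace that meets $X$ in finitely many points meets it in at most $\deg X$ points. Degrees multiply under Cartesian products. The closure of a linear image of $X$ is irreducible, with dimension at most $d$ and degree at most $\deg X$. (For such images the Euclidean and Zariski closures coincide.)

\noindent(F2) \cite{Harris} For $m_1,\dots,m_D\ge1$, the closure of $\{(g\bzeta^{\bn})_{0\le n_i\le m_i}:g\in\C,\bzeta\in\C^D\}$ is irreducible, of dimension $D+1$ and degree $D!\,m_1\cdots m_D$. It is the cone over a Segre-Veronese embedding of $(\mathbb P^1)^D$.

\noindent(F3) \cite{Chirka} The $2d$-dimensional volume of the part of $X$ in an open ball of radius $t$ is at most $(\deg X)\pi^dt^{2d}/d!$. If the center of the ball lies on $X$, the volume is at least $\pi^dt^{2d}/d!$ (Lelong's inequality). Singular points are allowed.

\subsection{Packing numbers}
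Let $\Delta_r=\big((6D)^DN/r\big)^r$.

\begin{lemma}\label{lem:deg}
For $1\le r\le N$, the set $V_r$ is an irreducible variety with $\dim V_r\le2Dr$ and $\deg V_r\le\Delta_r$.
\end{lemma}
\begin{IEEEproof}
Let $X$ be the variety in (F2) with $m_i=2N_i-1$, so that $\deg X\le2^DD!N$. Let $W$ be the closure of the image of $X^r$ under summation.

We first show that $\dim W=\dim X^r=(D+1)r$. Take distinct points $\bzeta_1,\dots,\bzeta_r$ in a product set $Z_1\times\cdots\times Z_D\subset\C^D$ with $|Z_i|=N_i$. By Hermite interpolation in each variable, a polynomial of degree at most $2N_i-1$ in the $i$th variable can take arbitrary values and first partial derivatives at these points. Hence the vectors $(\bzeta_l^{\bn})_{\bn}$ and their first partial derivatives, $(D+1)r$ vectors in all, are linearly independent. They are the columns of the Jacobian of $(g_l,\bzeta_l)_l\mapsto(\sum_lg_l\bzeta_l^{\bn})_{\bn}$ at $g_l=1$, which proves the claim.

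It follows that, outside a proper subvariety $W'\subset W$, every fiber of the summation map is finite and nonempty. Tuples with two equal entries form a set of smaller dimension, so after enlarging $W'$ these fibers contain no such tuple. Each fiber is invariant under permutations, and so has at least $r!$ points.

A generic affine subspace of codimension $\dim W$ misses $W'$ and meets $W$ in $\deg W$ points. Its preimage under summation is an affine subspace that meets $X^r$ in a finite set of at least $r!\deg W$ points. By (F1),
\[
\deg W\le(2^DD!N)^r/r!\le(e\,2^DD!N/r)^r\le\Delta_r.
\]
Finally, $V_r$ is the closure of the image of $W$ under the linear map that discards the extra samples and applies the window. We conclude by (F1) and $D+1\le2D$.
\end{IEEEproof}

The factor $r!$ is what turns $\log N$ into $\log(N/r)$. The next step loses no further power of $N$.

\begin{lemma}\label{lem:pack}
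Let $r\le N$, and let $W$ be $V_r$ or the closure of a linear image of $V_r$. A subset of $W$ with pairwise distances at least $\eta$ has at most $\Delta_r(1+2t/\eta)^{4Dr}$ points in any closed ball of radius $t$.
\end{lemma}
\begin{IEEEproof}
By Lemma \ref{lem:deg} and (F1), $d=\dim W\le2Dr$ and $\deg W\le\Delta_r$. The open balls of radius $\eta/2$ around the points are disjoint and lie in a ball of radius $t+\eta/2$. By (F3), their number times $(\eta/2)^{2d}$ is at most $\Delta_r(t+\eta/2)^{2d}$.
\end{IEEEproof}

\section{Relating the isometry to the minimax error}\label{sec:risk}

Individual frequencies cannot be estimated uniformly well when they may coincide, but the signal can. For a signal set $\mathcal S$, define
\[
\Risk(\bA,\mathcal S)=\inf_{\hat\bs}\ \sup_{\bs\in\mathcal S}\ \E\|\hat\bs(\by)-\bs\|^2,
\]
where $\hat\bs$ ranges over all estimators with values in $\C^N$.

\subsection{Achievable error}

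\begin{theorem}\label{thm:riskup}
Suppose that $\bA$ has the pairwise $\epsilon$-isometry property on $V_K$. For every $0<\gamma\le1/4$,
\begin{equation}\label{eq:riskup}
\Risk(\bA,V_K)\le\frac{N\sigma^2}{M}\cdot\frac{K\log(N/K)+6DK\log(6D/\gamma)}{(1-\epsilon)^2(1-2\gamma)}.
\end{equation}
Moreover, for an absolute constant $C$ and each $\bs\in V_K$, the maximum likelihood estimate over $V_K$ satisfies, with probability at least $1-\rho$,
\begin{equation}\label{eq:ml}
\|\hat\bs-\bs\|^2\le\frac{CN\sigma^2}{(1-\epsilon)^2M}\Big(K\log\frac NK+DK\log(6D)+\log\frac1\rho\Big).
\end{equation}
\end{theorem}
\begin{IEEEproof}
Since $V_K$ is a cone, we may take $\sigma=1$. Let $W$ be the closure of $\bA V_K$, and let $R\le M$ be the minimax risk of estimating $\bw\in W$ from $\bw+\bz$. The map $\bA\bs\mapsto\bs$ is Lipschitz on $\bA V_K$ with constant $\sqrt{N/M}/(1-\epsilon)$. By Kirszbraun's theorem it extends to $\C^M$ with the same constant. Hence $\Risk(\bA,V_K)\le(N/M)R/(1-\epsilon)^2$, and it remains to bound $R$, which we may assume positive.

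Let $X$ be a random vector taking finitely many values in $W$. Let $\mmse(t)$ be the minimum mean squared error in estimating $X$ from $\sqrt tX+Z$, where $Z\sim\mathcal{CN}(\mathbf 0,\mathbb I_M)$. The minimax theorem for the Gaussian location model \cite[Ch.~4]{Johnstone} states that $R$ is the supremum of $\mmse(1)$ over all such $X$. Also $\mmse(\gamma)\le R/\gamma$, because $W$ is a cone.

Put $Y=\sqrt\gamma X+Z$ and $Y'=\sqrt{1-\gamma}X+Z'$, with independent noises. Together they are equivalent to one observation at $t=1$. The I-MMSE identity \cite{GSV} for complex noise reads $\frac{d}{dt}I(X;\sqrt tX+Z)=\mmse(t)$. Since $\mmse$ is non-increasing,
\begin{equation}\label{eq:immse}
(1-\gamma)\,\mmse(1)\le\int_\gamma^1\mmse(t)\,dt=I(X;Y'\mid Y).
\end{equation}
Let $\eta=\sqrt{\gamma R}$, fix a maximal $\eta$-separated subset of $W$, and let $U=U(X)$ be a point of it within $\eta$ of $X$. Given $(U,Y)$, the vector $Y'-\sqrt{1-\gamma}\,U$ is the output of a Gaussian channel whose input has energy at most $\eta^2$, so it carries at most $\eta^2$ nats. Therefore
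\begin{equation}\label{eq:quant}
I(X;Y'\mid Y)\le H(U\mid Y)+\gamma R.
\end{equation}
The nonnegative integer $\kappa=\lceil\|U-\E[X|Y]\|/\eta\rceil$ has mean at most $2+\sqrt{R/\gamma}/\eta=2+1/\gamma$. Comparison with a geometric law gives $H(\kappa)\le\log(e(1+\E\kappa))$. Given $(Y,\kappa)$, Lemma \ref{lem:pack} leaves at most $\Delta_K(1+2\kappa)^{4DK}$ possibilities for $U$. Both $e(1+\E\kappa)$ and $1+2\E\kappa$ are at most $5/\gamma$, so Jensen's inequality gives
\[
H(U\mid Y)\le\log\Delta_K+(4DK+1)\log(5/\gamma)\le K\log(N/K)+6DK\log(6D/\gamma).
\]
Substituting into (\ref{eq:quant}) and (\ref{eq:immse}) and taking the supremum over $X$, we find that $(1-2\gamma)R$ is at most the right side of the last display. This proves (\ref{eq:riskup}).

For (\ref{eq:ml}), the inequality $\|\by-\bA\hat\bs\|\le\|\bz\|$ implies $\|\bA(\hat\bs-\bs)\|\le2\sup_{\bv}\Re(\bv^H\bz)$, where $\bv$ ranges over the unit vectors in $\bA V_{2K}$. By Lemma \ref{lem:pack}, these have $\eta$-nets of size $\Delta_{2K}(3/\eta)^{8DK}$ for $\eta\le1$. Dudley's entropy bound and Gaussian concentration \cite{BLM} bound the supremum by a constant times $\sqrt{\log\Delta_{2K}+DK+\log(1/\rho)}$, with probability at least $1-\rho$. Now apply (\ref{eq:pip}).
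\end{IEEEproof}

\subsection{A matching lower bound}

\begin{theorem}\label{thm:risklow}
Let the window be flat, and let $\bA$ be any matrix with $\|\bA\|_F^2\le M$. Put $n=\lfloor N/K\rfloor$. If $0<\gamma<1$ and $\beta=n^{-\gamma/2}+8/(\gamma^2\log n)<1$, then
\[
\Risk(\bA,\Sigma_K)\ge(1-\gamma)(1-\beta)^2\,\frac{Kn\,\sigma^2}{M}\,K\log n.
\]
\end{theorem}
\begin{IEEEproof}
Take $\sigma=1$ and $w_i=\|\bA\bff_i\|^2$, so that $\sum_iw_i\le M$. If some $w_i=0$, the risk is infinite. Otherwise put $\ell=(1-\gamma)\log n$ and $a_i=\sqrt{\ell/w_i}$. Fix $K$ disjoint blocks of $n$ indices, draw one index uniformly and independently from each, and let $\bs$ be the sum of the corresponding vectors $a_i\bff_i$.

When estimating the coefficients in one block, revealing the indices drawn in the other blocks can only reduce the error. The observation then becomes $a_i\bA\bff_i+\bz$, with $i$ uniform in the block. Let $P_i$ be its law given $i$, and let $\Lambda_i$ be the density of $P_i$ with respect to the law $P_0$ of $\bz$. Under $P_i$, $\log\Lambda_i$ has mean $\ell$ and variance $2\ell$. Let $p_i$ be the posterior probability of $i$, and put $\tau=n^{1-\gamma/2}$. By Chebyshev's inequality,
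\[
\E\sum_ip_i^2\le\E\max_ip_i=\frac1n\E_0\max_i\Lambda_i\le\frac\tau n+\frac1n\sum_iP_i(\Lambda_i>\tau)\le\beta.
\]
The Bayes error for the $i$th coefficient is $a_i^2\E[p_i(1-p_i)]=a_i^2t_i/n$, where $t_i=1-n\E p_i^2\in[0,1]$. The $t_i$ in each block sum to at least $n(1-\beta)$. Summing over all blocks and using the Cauchy-Schwarz inequality,
\[
\Risk(\bA,\Sigma_K)\ge\frac\ell n\sum_i\frac{t_i^2}{w_i}\ge\frac\ell n\cdot\frac{(Kn(1-\beta))^2}{M}.
\]
\end{IEEEproof}

\begin{corollary}[of Theorems \ref{thm:riskup} and \ref{thm:risklow}]
Let the window be flat, fix $D$, and let $N/K\to\infty$. Suppose that $\|\bA\|_F^2\le M$ and that $\bA$ has the pairwise $\epsilon$-isometry property on $V_K$ with $\epsilon\to0$. Then, for every $\Sigma_K\subset\mathcal S\subset V_K$,
\begin{equation}\label{eq:exact}
\Risk(\bA,\mathcal S)=(1+o(1))\,\frac NM\,\sigma^2K\log\frac NK.
\end{equation}
\end{corollary}
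\begin{IEEEproof}
In both theorems, let $N/K\to\infty$ and then $\gamma\to0$.
\end{IEEEproof}

The choice $\bA=\mathbb I_N$ gives the denoising risk $(1+o(1))\sigma^2K\log(N/K)$. Compression multiplies it by exactly $N/M$, and Theorem \ref{thm:risklow} shows that no matrix of the same energy avoids this factor.

\section{Number of measurements needed for the isometry}\label{sec:iso}

\subsection{Random matrices}
Define
\[
c_G(\epsilon)=2\epsilon+\epsilon^2-2\log(1+\epsilon),\qquad c_4(\epsilon)=\tfrac12\epsilon^2(2-\epsilon)^2.
\]
Let $c=c_G$ for Gaussian matrices and $c=c_4$ for four-phase matrices. We have $c_G'(\epsilon)/\epsilon=2(2+\epsilon)/(1+\epsilon)$ and $c_4'(\epsilon)/\epsilon=2(2-\epsilon)(1-\epsilon)$. Both decrease from $4$, and the second is the smaller. Hence, on $(0,1)$,
\begin{equation}\label{eq:cfacts}
\epsilon^2/2\le c_4(\epsilon)\le c_G(\epsilon)\le2\epsilon^2,\qquad c(\epsilon)/\epsilon^2\text{ decreases from the limit }2.
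\end{equation}

\begin{theorem}\label{thm:iso}
Let $\bA$ be Gaussian or four-phase, let the window be arbitrary, and let $\epsilon,\gamma,\rho\in(0,1)$. If
\begin{equation}\label{eq:suff}
M\ge\frac{2K\log(N/K)+18DK\log(19D/\gamma)+\log(4/\rho)}{(1-\gamma)^2\,c(\epsilon)},
\end{equation}
then $\bA$ has the pairwise $\epsilon$-isometry property on $V_K$ with probability at least $1-\rho$.
\end{theorem}

\begin{theorem}\label{thm:gauss}
Let $\bA$ be Gaussian, let the window be flat, and let $\epsilon,\gamma\in(0,1)$. Put $n=\lfloor N/(2K)\rfloor$. If
\[
M<(1-\gamma)^2\,\frac{2K\log n}{c_G(\epsilon)},
\]
then the probability that $\bA$ has the pairwise $\epsilon$-isometry property on $\Sigma_K$ is at most $\gamma^{-1}\exp\big(-n^\gamma/(30(1+\log n))\big)$.
\end{theorem}

\noindent\textbf{Remarks:}

\noindent$\bullet$ Fix $D$ and $\alpha>0$, take a flat window, and let $N/K\to\infty$. A Gaussian matrix has the isometry with probability tending to one if $M\ge(1+\alpha)M^\star$, and tending to zero if $M\le(1-\alpha)M^\star$, where $M^\star$ is given by (\ref{eq:threshold}). This holds on $\Sigma_K$ and $V_K$ alike, however $K$ and $\epsilon$ vary with $N$.

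\noindent$\bullet$ Theorem \ref{thm:iso} replaces the separate tangent plane, well-separated and single-sinusoid results in \cite[Theorems 3--5]{RVM}. By \cite[Theorems 1 and 2]{RVM}, the Fisher information and the ZZB then lie between their uncompressed values at SNRs scaled by $(1\pm\epsilon)^2M/N$. This now holds at every parameter value and for every prior.

\noindent$\bullet$ A four-phase matrix has $\|\bA\|_F^2=M$. It therefore attains (\ref{eq:exact}) with probability tending to one whenever $M/(K\log(N/K))\to\infty$.

\subsection{Arbitrary matrices}

\begin{theorem}\label{thm:all}
Let the window be flat and $0<\epsilon\le1/2$. Every $\bA\in\C^{M\times N}$ with the pairwise $\epsilon$-isometry property on $\Sigma_K$ satisfies
\[
M\ge10^{-6}\min\left\{N,\ \frac{K\log(N/K)}{\epsilon^2}\,\min\Big\{1,\frac K{\log(1/\epsilon)}\Big\}\right\}.
\]
\end{theorem}

\noindent\textbf{Remarks:}

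\noindent$\bullet$ Together with Theorem \ref{thm:iso} and the choice $\bA=\mathbb I_N$, this shows that for fixed $D$ and $e^{-K}\le\epsilon\le1/2$ the least possible $M$ is $\Theta(\min\{N,\epsilon^{-2}K\log(N/K)\})$, on $\Sigma_K$ and on $V_K$.

\noindent$\bullet$ The last factor cannot be dropped from the theorem. For an odd prime $M$, the $N=M^2$ normalized discrete chirps of length $M$ have inner products of modulus at most $M^{-1/2}$. Using them as the vectors $\bB\bff_i$ gives $\epsilon=2K/\sqrt M$ on $\Sigma_K$. For fixed $K$, this has $M=4K^2/\epsilon^2$ with no logarithm.

Theorems \ref{thm:iso}, \ref{thm:gauss} and \ref{thm:all} are proved in Appendices \ref{app:iso}, \ref{app:gauss} and \ref{app:all}.

\section{Conclusions and Future Work}

For mixtures of sinusoids, the Gaussian isometry threshold and the minimax error agree to first order with their values on the DFT grid. The reason is that the set of mixtures is a complex variety whose degree is comparable, on a logarithmic scale, to the number of sparse supports. Random matrices also use the optimal order of measurements when $e^{-K}\le\epsilon\le1/2$, unless that order is already $N$.

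Three questions remain. For $\epsilon<e^{-K}$, our bounds for arbitrary matrices differ by a factor of up to $\log(1/\epsilon)/K$. For four-phase matrices, we have proved that the leading constant suffices, but not that it is necessary. Finally, we do not know whether an efficient algorithm attains (\ref{eq:exact}).

\appendices

\section{Proof of Theorem \ref{thm:iso}}\label{app:iso}

Let $J(\lambda)=\lambda-1-\log\lambda$, so that $c_G(\epsilon)=J((1+\epsilon)^2)$. Put $\bm E=\bB^H\bB-\mathbb I_N$, $Q(\bw)=\bw^H\bm E\bw$ and $\psi(t)=\sqrt{2t/M}+t/M$. We apply a bound with the exact exponent on one net, and use chaining only for the small remainder.

\noindent\textbf{A single vector:} For a unit vector $\bw$, $\|\bB\bw\|^2$ is the average of $M$ independent copies of $|Y|^2$, where $Y=\sum_ia_iw_i$ and the $a_i$ are i.i.d., either $\mathcal{CN}(0,1)$ or uniform on $\{\pm1,\pm j\}$. In both cases $\E e^{\Re(\bar\zeta a_i)}\le e^{|\zeta|^2/4}$ for $\zeta=\zeta_1+j\zeta_2$. Indeed, there is equality in the first case, and in the second the left side is $\cosh\frac{\zeta_1+\zeta_2}2\cosh\frac{\zeta_1-\zeta_2}2$. The same bound then holds for $Y$. With an independent $g\sim\mathcal{CN}(0,1)$ and $0\le\theta<1$,
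\[
\E e^{\theta|Y|^2}=\E e^{2\sqrt\theta\,\Re(\bar gY)}\le\E e^{\theta|g|^2}=(1-\theta)^{-1}.
\]
Chernoff's bound gives $\Pr[\|\bB\bw\|^2\ge\lambda]\le e^{-MJ(\lambda)}$ for $\lambda>1$. Since $-\log(1-\theta)-\theta\le\theta^2/(2(1-\theta))$, it also gives the sub-gamma bound $\Pr[Q(\bw)>\psi(t)]\le e^{-t}$ \cite[Sec.~2.4]{BLM}.

For the lower tail, $\E a_i^2=0$ and $\E|a_i|^4\le2$ imply $\E|Y|^4\le2$. Thus $1-|Y|^2$ is at most $1$, has mean zero, and has variance at most $1$. Bennett's lemma \cite{Bennett} bounds the moment generating function of such a variable by $\cosh\theta\le e^{\theta^2/2}$ for $\theta\ge0$. So $\Pr[Q(\bw)\le-u]\le e^{-Mu^2/2}$, and $u=2\epsilon-\epsilon^2$ gives the exponent $c_4(\epsilon)$. In the Gaussian case, Chernoff's bound gives the better exponent $J((1-\epsilon)^2)$, which exceeds $c_G(\epsilon)$ by $2\log\frac{1+\epsilon}{1-\epsilon}-4\epsilon\ge0$. In summary,
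\begin{equation}\label{eq:one}
\Pr\big[\,|\|\bB\bw\|-1|>\epsilon\big]\le2e^{-Mc(\epsilon)},\qquad\Pr\big[|Q(\bw)|>\psi(t)\big]\le2e^{-t}.
\end{equation}
For unit vectors $\bu,\bw$, we have $4\Re(\bu^H\bm E\bw)=Q(\bu+\bw)-Q(\bu-\bw)$ and $\|\bu+\bw\|^2+\|\bu-\bw\|^2=4$. By homogeneity, any fixed $\bu,\bw$ therefore satisfy
\begin{equation}\label{eq:two}
\Pr\big[|\Re(\bu^H\bm E\bw)|>\psi(t)\|\bu\|\|\bw\|\big]\le4e^{-t}.
\end{equation}

\noindent\textbf{Nets:} Put $\eta=\gamma^2/120$, $T_0=\log\Delta_{2K}+8DK\log(3/\eta)$ and $T=T_0+\log(4/\rho)$. Since $3/\eta\le(19/\gamma)^2$, $T$ is at most the numerator in (\ref{eq:suff}). By (\ref{eq:cfacts}),
\[
Mc((1-\gamma)\epsilon)\ge M(1-\gamma)^2c(\epsilon)\ge T,\qquad\psi(T)\le2\epsilon+2\epsilon^2\le4\epsilon.
\]
For $k\ge0$, let $\mathcal N_k$ be a maximal $\eta2^{-k}$-separated set of unit vectors in $V_{2K}$. Lemma \ref{lem:pack} gives $\log|\mathcal N_k|\le T_0+8DKk\log2\le(k+1)T_0$. By (\ref{eq:one}), except with probability $\rho/2$,
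\begin{equation}\label{eq:base}
|\|\bB\bv_0\|-1|\le(1-\gamma)\epsilon\qquad\forall\,\bv_0\in\mathcal N_0.
\end{equation}
Next, $Q(\bv')-Q(\bv)=\Re((\bv'-\bv)^H\bm E(\bv'+\bv))$. Apply (\ref{eq:two}) with $t=(2k+3)T$ to each of the at most $e^{(2k+3)T_0}$ pairs $(\bv,\bv')\in\mathcal N_k\times\mathcal N_{k+1}$. The total failure probability is at most $\sum_{k\ge0}4(\rho/4)^{2k+3}<\rho/2$. Outside this event, for all $k$ and all such pairs,
\begin{equation}\label{eq:link}
|Q(\bv')-Q(\bv)|\le2(2k+3)\psi(T)\|\bv'-\bv\|.
\end{equation}

\noindent\textbf{Extension to all mixtures:} Assume (\ref{eq:base}) and (\ref{eq:link}). For a unit vector $\bv\in V_{2K}$, choose $\bv_k\in\mathcal N_k$ within $\eta2^{-k}$ of $\bv$. Then $\|\bv_{k+1}-\bv_k\|\le\frac32\eta2^{-k}$, and
\[
\big|\|\bB\bv\|^2-\|\bB\bv_0\|^2\big|\le3\eta\psi(T)\sum_{k\ge0}(2k+3)2^{-k}=30\eta\psi(T)\le\gamma^2\epsilon.
\]
This is absorbed by the slack in (\ref{eq:base}), because
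\[
(1-(1-\gamma)\epsilon)^2-(1-\epsilon)^2=\gamma\epsilon\,(2(1-\epsilon)+\gamma\epsilon)\ge\gamma^2\epsilon
\]
and $(1+\epsilon)^2-(1+(1-\gamma)\epsilon)^2\ge2\gamma\epsilon$. Hence $1-\epsilon\le\|\bB\bv\|\le1+\epsilon$. \hfill$\blacksquare$

\section{Proof of Theorem \ref{thm:gauss}}\label{app:gauss}

The vectors $\bb_i=\bB\bff_i$ are i.i.d.\ $\mathcal{CN}(\mathbf 0,\mathbb I_M/M)$. Fix $2K$ disjoint blocks of $n$ indices, and put $\ell=(1-\gamma)\log n$, which is positive by hypothesis. We reveal the blocks in turn and maintain a unit vector $\bu$ that uses at most one $\bff_i$ from each revealed block and has $\lambda=\|\bB\bu\|^2\ge1$. Its {\it score} is $MJ(\lambda)$, where $J(\lambda)=\lambda-1-\log\lambda$. At the start there is no vector and the score is zero.

We claim that, whatever the past, a new $\bb_i$ allows us to raise the score by at least $\ell$ with probability at least
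\begin{equation}\label{eq:step}
e^{-\ell}/(30(1+\ell)).
\end{equation}

\noindent\textbf{The first vector:} If there is no vector yet, we try $\bu=\bff_i$. By Stirling's bound, the density of $\|\bb_i\|^2$ at $x$ is
\[
\frac{M^Me^{-M}}{(M-1)!}\,\frac{e^{-MJ(x)}}x\ge\frac{\sqrt M}{e}\,\frac{e^{-MJ(x)}}x.
\]
On $x>1$ substitute $t=MJ(x)$, so that $dx/x=dt/(M(x-1))$. From $J(x)\ge(x-1)^2/(2x)$ we get $\sqrt M(x-1)\le2t+\sqrt{2t}\le4(1+\ell)$ for $t\le\ell+1$. The probability that $x>1$ and $\ell\le t\le\ell+1$ is therefore at least $e^{-\ell-2}/(4(1+\ell))$. This gives (\ref{eq:step}), since $4e^2<30$.

\noindent\textbf{Later vectors:} Given $\bu$, define $\lambda'>\lambda$ by $M(J(\lambda')-J(\lambda))=\ell$. Let $\xi$ be the coordinate of $\bb_i$ along $\bB\bu$, and let $\Gamma/M$ be the squared norm of the orthogonal part. Then $M|\xi|^2$ is standard exponential, and $\Gamma$ is an independent gamma variable of shape $M-1$ (zero if $M=1$). The characteristic polynomial of the Gram matrix of $(\bB\bu,\bb_i)$, evaluated at $\lambda'$, equals
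\[
(\lambda'-\lambda)(\lambda'-\Gamma/M)-\lambda'|\xi|^2.
\]
If this is nonpositive, the larger eigenvalue is at least $\lambda'$. As $\bu$ and $\bff_i$ are orthonormal, some unit vector $\bu'$ in their span then has $\|\bB\bu'\|^2\ge\lambda'$. Conditioning on $\Gamma$, we see that this happens with probability at least
\[
\E\Big[e^{-(1-\lambda/\lambda')(M\lambda'-\Gamma)}\mathbf 1\{\Gamma\le M\lambda'\}\Big]
=e^{-M(\lambda'-\lambda)}\Big(\frac{\lambda'}\lambda\Big)^{M-1}\Pr[\Gamma\le M\lambda]
=e^{-\ell}\,\frac\lambda{\lambda'}\,\Pr[\Gamma\le M\lambda].
\]
The first equality is a change of scale in the gamma integral. The last probability is at least $1/2$, because the median of a gamma variable is at most its mean. Since $\lambda\ge1$, we have $J(\lambda'/\lambda)\le J(\lambda')-J(\lambda)\le\ell$. With $J(x)\ge x/2-1$, this gives $\lambda'/\lambda\le2(1+\ell)$, and (\ref{eq:step}) follows.

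\noindent\textbf{Counting blocks:} Given the past, the $n$ trials in a block are independent. All of them fail with probability at most $\beta=\exp(-n^\gamma/(30(1+\log n)))$, in which case we leave $\bu$ unchanged. By Markov's inequality, at least $(1-\gamma)2K$ blocks succeed, except with probability $\beta/\gamma$. The final vector $\bu\in\Sigma_{2K}$ then has score at least $(1-\gamma)^22K\log n>MJ((1+\epsilon)^2)$. Hence $\|\bB\bu\|>1+\epsilon$. \hfill$\blacksquare$

\section{Proof of Theorem \ref{thm:all}}\label{app:all}

Put $L=\log(N/K)$ and $P=\max\{K,\log(1/\epsilon)\}$. We may assume that
\begin{equation}\label{eq:small}
M\le\tfrac1{185}\min\{N,\ \epsilon^{-2}KL\},
\end{equation}
since otherwise there is nothing to prove. Let $\bb_i=\bB\bff_i$, and let $G$ be the Gram matrix of the unit vectors $\bb_i/\|\bb_i\|$. For unit vectors $\bu,\bv\in\Sigma_K$ with disjoint supports, polarization and (\ref{eq:pip}) give $|(\bB\bu)^H\bB\bv|\le2\epsilon$. Since $\|\bb_i\|\ge1/2$, the submatrices of $G$ satisfy
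\begin{equation}\label{eq:block}
\|G_{S,S'}\|\le8\epsilon\qquad\text{for disjoint }S,S'\text{ with }|S|,|S'|\le K.
\end{equation}
We use a moment of high order to find many entries of $G$ above a common level, and then collect such entries in one submatrix.

\noindent\textbf{Choice of moment:} Let $q=\lceil L/(16P)\rceil$. We claim that
\begin{equation}\label{eq:q}
q\le M\qquad\text{and}\qquad(2eM/q)^q\le N/34.
\end{equation}
For $q=1$ this follows from (\ref{eq:small}), as $68e<185$. If $q\ge2$, then $L>16P\ge16$ and $q\le L/(8P)$. The $\bb_i$ have norm at most $3/2$ and mutual distances at least $1/\sqrt2$. Comparing volumes in $\C^M$ gives $N\le(1+3\sqrt2)^{2M}\le e^{4M}$, so $M\ge L/4\ge q$. By (\ref{eq:small}),
\[
2eM/q\le(32e/185)\,\epsilon^{-2}KP\le e^{2P}P^2\le e^{4P}.
\]
Thus $(2eM/q)^q\le e^{L/2}\le e^{-8}N$, which proves (\ref{eq:q}).

\noindent\textbf{Many entries at one level:} The entrywise $q$th power of $G$ is positive semidefinite, with trace $N$ and rank at most $\binom{M+q-1}q\le(2eM/q)^q$. This gives Welch's inequality \cite{Welch},
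\[
\sum_{i,k}|G_{ik}|^{2q}\ge N^2\Big(\frac q{2eM}\Big)^q.
\]
Call an off-diagonal entry {\it moderate} if $|G_{ik}|^2\le64\epsilon^2/K$. By (\ref{eq:block}), each row has fewer than $K$ other off-diagonal entries, and their squared moduli sum to at most $64\epsilon^2\le16$. As $|G_{ik}|\le1$, those entries and the diagonal contribute at most $17N$ to the sum. By (\ref{eq:q}),
\begin{equation}\label{eq:mod}
\sum_{\text{moderate}}|G_{ik}|^{2q}\ge\frac{N^2}2\Big(\frac q{2eM}\Big)^q.
\end{equation}
Put $\mu_m=2^mq/(24M)$. For some integer $m\ge0$, at least $4^{-(m+1)q}N^2$ moderate entries have $|G_{ik}|^2\ge\mu_m$. Otherwise the left side of (\ref{eq:mod}) would be at most
\[
N^2\Big(\mu_0^q+\sum_{m\ge0}4^{-(m+1)q}\mu_{m+1}^q\Big)\le2N^2\Big(\frac q{24M}\Big)^q,
\]
which contradicts (\ref{eq:mod}) because $12/e>4$.

Fix such an $m$. At least a third of these entries have their phases in one arc of length $2\pi/3$, with center $\phi$, say. Call them {\it marked}. There are at least $pN^2$ marked entries, where $p=4^{-(m+1)q}/3$, and each has $\Re(e^{-j\phi}G_{ik})\ge\sqrt{\mu_m}/2$. Note that $\log(2/p)=\log6+(m+1)q\log4\le2^{m+2}q$.

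\noindent\textbf{A submatrix of large norm:} Let $x=\min\{K,L/(2^{m+2}q)\}$. We show that
\begin{equation}\label{eq:key}
64\epsilon^2\ge Kx\mu_m/8.
\end{equation}
If $x<1$, this holds because marked entries are moderate, so that $\mu_m\le64\epsilon^2/K$. Otherwise let $s=\lfloor x\rfloor\ge x/2$. Then $N(p/2)^s\ge Ne^{-L}=K$, and in particular $pN\ge2K\ge2s$.

Choose a set $S$ of $s$ rows uniformly at random. A column with $d$ marked entries is marked in all rows of $S$ with probability $\binom ds/\binom Ns\ge((d-s)_+/N)^s$. By convexity, the expected number of such columns is at least $N(p-s/N)^s\ge N(p/2)^s\ge K$. So there is a submatrix $G_{S,S'}$ of size $s\times K$ whose entries are all marked. The sets $S$ and $S'$ are disjoint, since no diagonal entry is marked. Testing against constant vectors gives $\|G_{S,S'}\|^2\ge sK\mu_m/4$, and (\ref{eq:block}) yields (\ref{eq:key}).

\noindent\textbf{Number of measurements:} Since $q\ge L/(16P)$ and $K\le P$,
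\[
x\mu_m=\min\Big\{\frac{2^mKq}{24M},\ \frac L{96M}\Big\}\ge\frac{KL}{384\,MP}.
\]
Substituting into (\ref{eq:key}) gives $M\ge\epsilon^{-2}KL\,(K/P)/196608$. As $K/P=\min\{1,K/\log(1/\epsilon)\}$, the theorem follows. \hfill$\blacksquare$

\end{document}
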